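# Screening of Two-Axion Exchange in Matter: Casimir Constraints to All Orders in the Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading force constraints on the pseudoscalar coupling $g$ of axionlike particles to nucleons rely on a pairwise summation of two-axion exchange, or on a free propagation of axions between the test bodies. The vertex responsible for two-axion exchange also gives the axion a mass in matter, and at the published limits this mass is not small. We take it into account to all orders. First, an explicit lower bound on the differential force in the Casimir-less experiment is derived without the proximity force approximation. It gives $g^2/(4\pi)<2.2\times10^{-6}$ for axion masses up to 15 meV and $g^2/(4\pi)<10^{-5}$ up to 0.18 eV. Next, the interaction of two shielded bodies is shown to have an upper bound independent of both $g$ and the axion mass. This bound lies below the sensitivity of the torsion-balance and planar-oscillator experiments used so far. The comagnetometer signal turns out to be screened even by air. As a result, three of the five standard exclusion lines do not apply to this coupling and a fourth has to be replaced. The new constraint is up to ten times stronger than the remaining line, obtained from molecular hydrogen.

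## 1 Introduction: Axionlike Particles, Additivity and Beyond

Light pseudoscalar particles are predicted by many extensions of the Standard Model. Laboratory force measurements restrict their couplings less strongly than astrophysics, but need no model of a star. One of the two commonly used interactions of an axionlike field $\phi$ of mass $m_a$ with nucleons of mass $m$ is

$$
{\cal L}_{ps}=-ig\,\bar\psi\gamma_5\psi\,\phi . \tag{1}
$$

We put $\hbar=c=1$, take equal couplings to protons and neutrons, and denote $\gamma=g^2/(4\pi)$.

The one-axion force depends on spins and averages out for unpolarized bodies. The exchange of two axions gives the spin-independent potential [2, 3]

$$
V_{aan}(r)=-\frac{g^4m_a}{32\pi^3m^2}\,\frac{K_1(2m_ar)}{r^2}. \tag{2}
$$

Beginning with [4], constraints on $g$ have been found by summing (2) over all pairs of nucleons in two test bodies.

The resulting picture is given by Klimchitskaya and Mostepanenko [1] and consists of five lines. Three of them are based on (2). The line gr$_1$ was obtained in [5] from the Cavendish-type experiment [6], the line gr$_2$ in [7] from the planar oscillator [8], and the Casimir-less line in [9] from the differential measurement [10]. The other two use one-axion exchange. These are the comagnetometer line m, with $\gamma<5.8\times10^{-10}$ [11], and the line H$_2$, with $\gamma<2.3\times10^{-5}$ [12]. Such lines still serve as benchmarks for new proposals [13]. Pairwise summation is also used for other quadratically coupled fields [14, 15].

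It is known that a quadratic coupling leads to screening in dense matter [16]. The work closest to ours is that of Brax and Fichet [17, 18]. They showed that, in the plate-plate and plate-point geometries, the quantum force of such a field interpolates between the pairwise sum and the Casimir force of Dirichlet mirrors. To our knowledge, this effect has not been included in the constraints on the coupling (1).

Below we include it in the actual experimental configurations. Section 2 presents the formalism. In Sect. 3 we derive a lower bound on the signal in the Casimir-less experiment, which is what an exclusion requires. Sections 4 and 5 give upper bounds on the signals behind the lines gr$_1$, gr$_2$ and m.

Our limit is numerically weaker than the published Casimir-less and gravitational lines. The gain is that it holds to all orders, whereas those lines were obtained outside the range of validity of the method used.

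## 2 The Axion Mass in Matter and the Axionic Casimir Energy

According to (1), a nucleon at rest in a slowly varying field has the energy $\sqrt{m^2+g^2\phi^2}\approx m+g^2\phi^2/(2m)$. Hence, in unpolarized matter with nucleon number density $n$, the energy of the field is

$$
H=\frac12\int d^3r\left[\dot\phi^2+(\nabla\phi)^2+(m_a^2+U)\phi^2\right],
\qquad U=\frac{g^2n}{m}. \tag{3}
$$

For a material of mass density $\rho$,

$$
U=1590\,\gamma\,\frac{\rho}{\mathrm{g/cm^3}}\ \mu\mathrm m^{-2}. \tag{4}
$$

We also use $1\,\mu{\rm m}^{-1}=0.1973$ eV and $1\,\mu{\rm m}^{-2}=31.6$ fN.

In the second order in $U$, the ground-state energy of (3) for two nucleons contains the term

$$
-\frac{g^4}{m^2}\int_0^\infty\frac{d\xi}{2\pi}\,
\frac{e^{-2r\sqrt{\xi^2+m_a^2}}}{(4\pi r)^2}=V_{aan}(r). \tag{5}
$$

Thus, the potential (2) and the in-medium mass come from the same vertex. Pairwise summation is the Born approximation to (3).

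This approximation fails at the published limits. For $m_a\to0$, the line gr$_1$ corresponds to $\gamma\approx1.5\times10^{-8}$ [5]. The penetration depth $U^{-1/2}$ in molybdenum is then 64 μm, while the test bodies are 1 mm thick. The Casimir-less line corresponds to $\gamma\approx8\times10^{-7}$. The penetration depth in sapphire is then 14 μm, while the sphere is 300 μm in diameter.

In what follows, the words "to all orders" refer to the model (3) with continuous densities and with the field in its ground state. The same assumptions underlie the use of (2).

Let two bodies with potentials $U_1$ and $U_2$ be placed in a background $U_0$. Writing $\frac12{\rm Tr}\sqrt{-\nabla^2+m_a^2+U}$ through the heat kernel and applying the Feynman–Kac formula, one obtains the known worldline representation of their interaction energy [19, 20]:

$$
E=-\int d\mu\;e^{-A_0}\left(1-e^{-A_1}\right)\left(1-e^{-A_2}\right), \tag{6}
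$$

$$
\int d\mu\,(\ldots)=\frac12\int_0^\infty\frac{dt}{t}\,\frac{e^{-m_a^2t}}{(4\pi t)^2}\int d^3r_0\,\langle\ldots\rangle .
$$

The average is over Brownian loops $\mathbf r(t')$ of duration $t$ which start at $\mathbf r_0$ and have the generator $\nabla^2$. Here, $A_j=\int_0^tU_j[\mathbf r(t')]\,dt'$.

It is seen that $|E|$ increases with $U_1$ and $U_2$ and decreases with $U_0$. Pairwise summation replaces the integrand of (6) with $A_1A_2$ and, therefore, always overestimates $|E|$.

## 3 Constraining Axionlike Particles from the Casimir-less Experiment

In the experiment [10], a sapphire sphere of radius $R=149.3\ \mu$m was coated with a thin Cr layer and an outer Au layer of thickness $\Delta=0.25\ \mu$m. The plate consisted of Au and Si sectors of thickness $D=2.1\ \mu$m under a common Au/Cr overlayer of thickness $d=0.16\ \mu$m. It was backed by cement and glass.

Following [1], we take the densities of Au, Si and sapphire to be 19.28, 2.33 and 4.1 g/cm³. The respective potentials are $U_{\rm Au}$, $U_{\rm Si}$ and $U_s$, and $\delta U=U_{\rm Au}-U_{\rm Si}$. Of the backing we assume only that its potential does not exceed the value $U_b$ corresponding to 2.6 g/cm³.

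As in [1, 9], each sector is regarded as laterally infinite. The constraints follow from the inequality for the difference of the attractive forces

$$
\delta F(a)=F_{\rm Au}(a)-F_{\rm Si}(a)\leqslant\Xi(a), \tag{7}
$$

where $\Xi=0.09$ fN at the separation $a=0.4\ \mu$m (95% confidence level) [9].

### Multiple reflections

Let the plate occupy $z<0$ and the sphere bottom be at $z=a$. For the imaginary frequency $\xi$ and the lateral wave vector $\mathbf k$, we introduce

$$
\kappa^2=\xi^2+m_a^2,\qquad p^2=\xi^2+k^2,\qquad q^2=p^2+m_a^2,\qquad
e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf x-q(z-a)} .
$$

Above the plate, the free Green operator $G=(-\nabla^2+\kappa^2)^{-1}$ is changed into $G-\Gamma$, where

$$
\Gamma=\int\frac{d^2k}{(2\pi)^2}\,\frac{{\cal R}(q)\,e^{-2qa}}{2q}\,|e_{\mathbf k}\rangle\langle e_{\mathbf k}| \tag{8}
$$

and $-{\cal R}$, with $0\leqslant{\cal R}<1$, is the reflection coefficient of the plate. The sphere is described by the positive operator $T=(U^{-1}+G)^{-1}$ acting on its volume.

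The interaction energy is $(2\pi)^{-1}\int_0^\infty d\xi\,\ln\det(1-T\Gamma)$ [21]. Since $\Gamma$ and $G-\Gamma$ are nonnegative, the eigenvalues of $T\Gamma$ lie in $[0,1)$. Expanding the logarithm and differentiating with respect to $a$, we find

$$
F=\int_0^\infty\frac{d\xi}{2\pi}\sum_{j=1}^\infty\frac1j\int 2(q_1+\dots+q_j)
\prod_{i=1}^j\frac{d^2k_i}{(2\pi)^2}\,\frac{{\cal R}(q_i)e^{-2q_ia}}{2q_i}\,
\langle e_{\mathbf k_i},Te_{\mathbf k_{i+1}}\rangle , \tag{9}
$$

where $\mathbf k_{j+1}=\mathbf k_1$. For the plane-wave description of the sphere-plate geometry, see [22].

All matrix elements in (9) are positive. To see this, let $\mathbf r'$ be measured from the sphere center. Then $e_{\mathbf k}=e^{-qR}e^{\kappa\mathbf n\cdot\mathbf r'}$, where $\mathbf n=(i\mathbf k,-q)/\kappa$ and $\mathbf n\cdot\mathbf n=1$. The partial-wave expansion gives

$$
\langle e_{\mathbf k},Te_{\mathbf k'}\rangle=4\pi e^{-(q+q')R}\sum_{l=0}^\infty(2l+1)\,t_l\,
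P_l\!\left(\frac{qq'+\mathbf k\cdot\mathbf k'}{\kappa^2}\right). \tag{10}
$$

Here, $t_l>0$ is the expectation value of $T$ for the regular wave $i_l(\kappa r')Y_{lm}$. Because $qq'\geqslant\kappa^2+kk'$, the argument of $P_l$ is at least unity, so that $P_l\geqslant1$.

It is shown below that $\delta{\cal R}={\cal R}_{\rm Au}-{\cal R}_{\rm Si}\geqslant0$. Every term of (9) is therefore at least as large above Au as above Si. Retaining only the term with $j=1$ in the difference, we obtain

$$
\delta F\geqslant\frac1{4\pi^2}\int_{m_a}^\infty dq\;pq\,e^{-2qa}\,\delta{\cal R}(q)\,\overline T(q). \tag{11}
$$

Here, $\overline T$ is the average of $\langle e_{\mathbf k},Te_{\mathbf k}\rangle$ over the directions of the three-vector $\mathbf P=(\xi,\mathbf k)$ at fixed $|\mathbf P|=p$. Both $\delta{\cal R}$ and $\overline T$ still contain all orders in $g$.

### The sphere

Let $B$ be the ball occupied by the sphere, and let $B'$ be this ball shifted upward by $\Delta$. The set $B\setminus B'$ lies within the Au coating. We define the trial potential $\widetilde U$ to be $U_{\rm Au}$ on $B\setminus B'$ and $U_s$ on the rest of $B$. Then $\widetilde U\leqslant U$.

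For any $\sigma$ supported in $B$, the Schwinger variational inequality reads

$$
\langle e_{\mathbf k},Te_{\mathbf k}\rangle\geqslant2\,{\rm Re}\langle\sigma,e_{\mathbf k}\rangle-\langle\sigma,(U^{-1}+G)\sigma\rangle .
$$

We take $\sigma=C\widetilde Ue_{\mathbf k}$, average over directions, and optimize the constant $C$. This gives

$$
\overline T\geqslant\frac{B_1^2}{B_1+B_2},\qquad
B_1=\int\widetilde Ue^{-2q(z-a)}d^3r,\qquad
B_2=\overline{\langle\widetilde Ue_{\mathbf k},G\,\widetilde Ue_{\mathbf k}\rangle}. \tag{12}
$$

It is convenient to introduce

$$
V(q)=U_s+(U_{\rm Au}-U_s)\left(1-e^{-2q\Delta}\right). \tag{13}
$$

The integral of $e^{-2q(z-a)}$ over $B$ equals $\pi\chi/(2q^2)$, where

$$
\chi=R-\frac1{2q}+\left(R+\frac1{2q}\right)e^{-4qR}.
$$

The integral over $B'$ is smaller by the factor $e^{-2q\Delta}$. Hence,

$$
B_1\geqslant\frac{\pi V}{2q^2}\left(R-\frac1{2q}\right). \tag{14}
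$$

For the upper bounds, we divide the ball into vertical columns and extend each of them upward to infinity. The column at $\mathbf x$ begins at $z=a+h_0$, where $h_0\geqslant|\mathbf x|^2/(2R)$. Thus, $\int e^{-2qh_0}d^2x\leqslant\pi R/q$.

At the height $y$ above the beginning of a column, $\widetilde U\leqslant\widehat U(y)$. Here, $\widehat U=U_{\rm Au}$ for $y<\Delta$ and $\widehat U=U_s$ otherwise. Since $\int_0^\infty\widehat Ue^{-2qy}dy=V/(2q)$, we find

$$
B_1\leqslant\frac{\pi RV}{2q^2}. \tag{15}
$$

To estimate $B_2$, we put $f=\widetilde Ue^{-q(z-a)}$ and pass to the Fourier transform $\hat f(\mathbf k',k_z)$. Then

$$
\langle\widetilde Ue_{\mathbf k},G\,\widetilde Ue_{\mathbf k}\rangle
=\int\frac{d^2k'dk_z}{(2\pi)^3}\,\frac{|\hat f|^2}{|\mathbf P+(0,\mathbf k')|^2+m_a^2+k_z^2}.
$$

If $\theta$ is the angle between $\mathbf P$ and $(0,\mathbf k')$, then

$$
|\mathbf P+(0,\mathbf k')|^2+m_a^2\geqslant p^2\sin^2\theta+m_a^2\geqslant b^2,\qquad b=q\sin\theta .
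$$

The function $f$ does not depend on the direction of $\mathbf P$. The average of the inverse denominator is at most $\int_0^{\pi/2}\sin\theta\,d\theta/(b^2+k_z^2)$, which does not depend on $\mathbf k'$. In coordinate space, this bound acts within each column with the positive kernel $(2q)^{-1}\int_0^{\pi/2}e^{-b|y-y'|}d\theta$.

Because $\widehat U$ is nonincreasing and $b\leqslant q$,

$$
\int_0^\infty\!\!\int_0^\infty\widehat U(y)\widehat U(y')e^{-q(y+y')-b|y-y'|}dy\,dy'
\leqslant2\int_0^\infty\widehat U(y)e^{-2qy}dy\int_0^\infty\widehat U(w)e^{-(q+b)w}dw
\leqslant\frac{V^2}{q(q+b)} .
$$

Using $\int_0^{\pi/2}d\theta/(1+\sin\theta)=1$ and integrating over the columns, we obtain $B_2\leqslant\pi RV^2/(2q^4)$. Together with (12), (14) and (15), this gives for $q>1/R$

$$
\overline T\geqslant\frac\pi2\left(R-\frac1q\right)\frac{V}{q^2+V}. \tag{16}
$$

### The plate

Now let $y=-z$ be the depth. Let $\psi(y)$ be the decaying solution of $\psi''=(q^2+U)\psi$ in the Si sector, normalized by $\psi=e^{-qy}-{\cal R}_{\rm Si}e^{qy}$ at $y<0$.

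The Au sector is obtained by adding $\delta U$ on the interval $d<y<d+D$. The two-potential formula of scattering theory gives

$$
2q\,\delta{\cal R}=\langle\psi,(\delta U^{-1}+G_{\rm Si})^{-1}\psi\rangle ,
$$

where $G_{\rm Si}$ is the one-dimensional Green operator of the Si sector restricted to this interval. Its kernel lies between 0 and $1/(2q)$, so that its norm is at most $D/(2q)$. Therefore,

$$
2q\,\delta{\cal R}\geqslant\frac{\delta U}{1+\delta U\,D/(2q)}\int_d^{d+D}\psi^2dy . \tag{17}
$$

The function $h=-\psi'/\psi\geqslant q$ satisfies $h'=h^2-q^2-U$. At $y\geqslant d$ we have $U\leqslant U_b$, and hence $h\leqslant K_b=\sqrt{q^2+U_b}$. In the overlayer $-h'\leqslant U_{\rm Au}$, and hence $h\leqslant K_b+U_{\rm Au}(d-y)$. Taking into account that $\psi(0)=2q/[q+h(0)]$, we find for $y\geqslant d$

$$
\psi(y)\geqslant\frac{2q}{q+K_b+U_{\rm Au}d}\,e^{-K_by-U_{\rm Au}d^2/2}. \tag{18}
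$$

By the integral inequalities of Chebyshev and Jensen,

$$
\int_d^{d+D}e^{-2K_by}dy\geqslant e^{-(K_b-q)(2d+D)}\,\frac{e^{-2qd}\left(1-e^{-2qD}\right)}{2q}.
$$

Substituting these results and (16) in (11), we arrive at

$$
\delta F\geqslant\frac{\delta U}{32\pi}\int_{\max(m_a,1/R)}^\infty dq\;w(q)
\sqrt{1-\frac{m_a^2}{q^2}}\left(R-\frac1q\right)V(q)\,\Theta(q), \tag{19}
$$

where $w(q)=q^{-2}e^{-2q(a+d)}\left(1-e^{-2qD}\right)$ and

$$
\Theta=\frac{q^2}{q^2+V}\;\frac{2q}{2q+\delta U\,D}
\left(\frac{2q}{q+K_b+U_{\rm Au}d}\right)^2e^{-(K_b-q)(2d+D)-U_{\rm Au}d^2}. \tag{20}
$$

This inequality holds for all $g$ and $m_a$. If $\Theta$ is replaced with unity, $R-1/q$ with $\chi$, and the lower limit with $m_a$, one recovers the pairwise result of [1, 9] up to the small contribution of Cr. Thus, the entire effect of screening is controlled by the elementary factor $\Theta$.

### The constraints

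The function $w$ is convex, being a product of completely monotone functions. All other factors in the integrand of (19) increase with $q$. On each interval $[q_i,q_{i+1}]$ we therefore obtain a lower bound by evaluating $w$ at the midpoint and the other factors at $q_i$.

With $q$ in $\mu{\rm m}^{-1}$ and $R$ in μm, the result is

$$
\delta F\geqslant1.348\times10^7\,\gamma^2\sum_{q_i>m_a}c_i\sqrt{1-\frac{m_a^2}{q_i^2}}\;\Theta(q_i)\ \ {\rm fN}, \tag{21}
$$

$$
c_i=(q_{i+1}-q_i)\,w\!\left(\frac{q_i+q_{i+1}}2\right)\left(R-\frac1{q_i}\right)\left[4.1+15.18\left(1-e^{-q_i/2}\right)\right].
$$

The required values are listed in Table 1.

**Table 1** The coefficients $c_i$ and the screening factor $\Theta(q_i)$ for four values of $\gamma$. The last interval ends at $q=3\ \mu{\rm m}^{-1}$. Entries which are not needed are omitted.

| $q_i$ | $c_i$ | $\gamma=2.2\times10^{-6}$ | $5\times10^{-6}$ | $10^{-5}$ | $10^{-4}$ |
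|---|---|---|---|---|---|
| 0.10 | 515 | 0.134 | 0.031 | | |
| 0.13 | 502 | 0.226 | 0.067 | | |
| 0.17 | 452 | 0.342 | 0.128 | | |
| 0.22 | 387 | 0.459 | 0.212 | | |
| 0.28 | 357 | 0.563 | 0.307 | | |
| 0.36 | 298 | 0.657 | 0.413 | | |
| 0.46 | 260 | 0.733 | 0.514 | 0.296 | |
| 0.60 | 209 | 0.799 | 0.613 | 0.401 | |
| 0.80 | 136 | 0.852 | 0.703 | 0.513 | |
| 1.05 | 89.8 | 0.890 | 0.772 | 0.608 | 0.037 |
| 1.40 | 53.9 | 0.919 | 0.829 | 0.695 | 0.074 |
| 2.00 | 19.8 | 0.945 | 0.881 | 0.780 | 0.147 |

For the pairs $(\gamma,m_a)=(2.2\times10^{-6},\,15\ {\rm meV})$, $(5\times10^{-6},\,90\ {\rm meV})$ and $(10^{-5},\,0.18\ {\rm eV})$, the right-hand side of (21) equals 0.094, 0.101 and 0.093 fN, respectively. All three values violate (7). Smaller masses are excluded as well, because (21) decreases with $m_a$.

Larger couplings need a separate argument, since a strongly screening overlayer hides the sectors. The quantities $q^2+V$, $2q+\delta U\,D$, $K_b$ and $q+K_b+U_{\rm Au}d$ are log-convex functions of $\ln\gamma$. It follows from (20) that $\ln(\gamma^2\Theta)$ is concave in $\ln\gamma$. On any interval of $\gamma$, each term of (21) is thus at least the smaller of its values at the ends.

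In every row of Table 1, $\gamma^2\Theta$ increases from one column to the next. The exclusion therefore extends without gaps from each of the three points up to $\gamma=10^{-4}$. The values $\gamma>2.3\times10^{-5}$ are excluded by the line H$_2$, which refers to isolated molecules and is not affected by screening. Finally, we have

$$
\frac{g^2}{4\pi}<
\begin{cases}
2.2\times10^{-6}, & m_a\leqslant15\ {\rm meV},\\
5\times10^{-6}, & m_a\leqslant90\ {\rm meV},\\
1\times10^{-5}, & m_a\leqslant0.18\ {\rm eV}.
\end{cases} \tag{22}
$$

The first of these limits is 2.7 times weaker than the pairwise value at $m_a\to0$. Part of this factor is due to the inequalities used, and we do not claim that (22) is optimal.

The sum (21) involves only the modes which decay within 10 μm of the plate, and it grows quickly with the coupling. At $\gamma=5\times10^{-6}$ and $m_a\leqslant15$ meV it already exceeds $3\Xi$.

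## 4 Could the Gravitational Experiments Detect Two-Axion Exchange?

In the experiments [6, 8], the test bodies are separated by an electrostatic shield. At small $g$ the bodies are transparent to axions, and at large $g$ the shield is opaque. We now show that this restricts the signal at all couplings simultaneously.

Consider two semispaces of density $\rho$ and potential $U$ separated by a gap $0<y<s$. A shield of density $\rho_f$ and thickness $t_f$ is placed anywhere in the gap. Its potential $U_0$ satisfies

$$
\sigma=\int U_0\,dy=\tau U,\qquad \tau=t_f\,\rho_f/\rho .
$$

The magnitude of the energy (6) per unit area is the case $n=3$ of

$$
\epsilon_n=\frac12\int\frac{d^nP}{(2\pi)^n}\,L(q),\qquad q^2=P^2+m_a^2 . \tag{23}
$$

Here, $-L$ is the logarithm of the ratio of one-dimensional determinants for both bodies, for each body alone, and for the shield alone.

These determinants are expressed through Wronskians. Let $u_\alpha$ solve $u''=(q^2+U_0)u$ in the gap with $u_\alpha(0)=1$ and $u_\alpha'(0)=\alpha$. We put $W(\alpha,\beta)=\beta u_\alpha(s)+u_\alpha'(s)$ and $K=\sqrt{q^2+U}$. Then

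$$
L=\ln\frac{W(K,q)W(q,K)}{W(K,K)W(q,q)}=\ln(1+Y),\qquad
Y=\frac{(K-q)^2}{W(K,K)\,W(q,q)} . \tag{24}
$$

The second equality holds because the transfer matrix of the gap has unit determinant. Equation (24) contains all reflections between the bodies and the shield.

For $\alpha\geqslant q$, we introduce the free solution $v=\cosh q(s-y)+(\alpha/q)\sinh q(s-y)$. Integrating the identity $(u_\alpha'v-u_\alpha v')'=U_0u_\alpha v$ over the gap, and using $u_\alpha v\geqslant e^{qs}$, we obtain

$$
W(\alpha,\alpha)=2\alpha\cosh qs+\left(q+\frac{\alpha^2}q\right)\sinh qs+\int_0^sU_0u_\alpha v\,dy
\geqslant(2\alpha+\sigma)\,e^{qs}. \tag{25}
$$

Next we put $x=K-q$ and $\eta=\sqrt{2\tau q}$, so that $\sigma=\tau x(x+2q)$. Then

$$
\frac{2q+\sigma}{x}=\frac{2q}x+\tau x+2\tau q\geqslant2\eta+\eta^2,\qquad
\frac{2K+\sigma}{x}=2+\frac{2q+\sigma}{x}.
$$

The product of these two quantities is at least

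$$
(1+\eta)^4-1=\eta^2\left(\frac4\eta+6+4\eta+\eta^2\right)\geqslant14\eta^2 .
$$

The coupling has dropped out, and we have

$$
L\leqslant Y\leqslant\frac{e^{-2qs}}{28\,\tau q}. \tag{26}
$$

Substituting this in (23) and using $P^{n-1}dP\leqslant q^{n-1}dq$ for $n=2,3$, we find for all $g$ and $m_a$

$$
\epsilon_3\leqslant\frac{1}{448\pi^2\,\tau s^2},\qquad \epsilon_2\leqslant\frac1{224\pi\,\tau s}. \tag{27}
$$

The monotonicity of (6) also gives the Dirichlet bounds, which need no shield:

$$
\epsilon_3\leqslant\frac{\pi^2}{1440s^3},\qquad
\epsilon_2\leqslant\frac{\zeta(3)}{16\pi s^2},\qquad
\epsilon_1\leqslant\frac{\pi}{24s}. \tag{28}
$$

### The torsion balance

In the experiment [6], the Mo detector and attractor were at least 55 μm apart. The shield was a 10 μm BeCu membrane, so that $\tau\geqslant8\ \mu$m. We neglect the thin Au coatings and take the shield to be laterally infinite and the surroundings axially symmetric.

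At $s=55\ \mu$m, (27) gives $\epsilon_3\leqslant3.0\times10^{-16}$ J/m². For comparison, the Yukawa interaction at the 95% limit of this experiment has unit strength relative to gravity and the range $\lambda=56\ \mu$m. Its energy per unit area is $2\pi G_N\rho^2\lambda^3e^{-s/\lambda}=2.9\times10^{-15}$ J/m², where $G_N$ is the gravitational constant. The ratio of the two energies remains below 0.11 for all $s$ from 55 to 200 μm.

The torque itself can be bounded with the holes taken into account. Let $A_h$ correspond to the material which would fill the holes of the attractor. A filled attractor is axially symmetric, and its interaction energy $E_{\rm fill}$ with the detector does not depend on the rotation angle $\varphi$. According to (6),

$$
0\leqslant E(\varphi)-E_{\rm fill}=\int d\mu\;e^{-A_0}\left(1-e^{-A_1}\right)e^{-A_2}\left(1-e^{-A_h}\right). \tag{29}
$$

We drop $e^{-A_2}$, enlarge the detector to a semispace, and bound $1-e^{-A_h}$ by the sum of the same expressions for individual holes.

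A hole of diameter $b$ lies within a semi-infinite square prism of side $b$. A loop can meet this prism only if the lateral position of its starting point belongs to a rectangle of area $(b+\ell_x)(b+\ell_y)$. Here, $\ell_x$ and $\ell_y$ are the lateral extents of the loop. For such loops we enlarge the prism to a semispace.

The extents are independent of each other and of the vertical motion, and each has the mean value $\sqrt{\pi t}$ [23]. Each factor $\sqrt{4\pi t}$ in the measure of (6) lowers $n$ in (23) by one. The contribution of one hole to (29) is therefore at most

$$
b^2\epsilon_3+b\,\epsilon_2+\tfrac14\epsilon_1 . \tag{30}
$$

The upper attractor disk has 42 holes with $b=3.178$ mm. By (27) and the last bound in (28), they contribute at most $4.42\ \mu{\rm m}^{-1}$. The lower disk has 21 holes with $b=6.352$ mm, located at $s>1.05$ mm. By (28), they add less than $0.01\ \mu{\rm m}^{-1}$.

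Thus, the energy varies with $\varphi$ by no more than $E_{\max}=1.40\times10^{-19}$ J. The amplitude of the $j$th harmonic of the torque is at most $(2j/\pi)E_{\max}$. For the two measured harmonics this gives

$$
N_{21}\leqslant1.9\times10^{-18}\ {\rm N\,m},\qquad N_{42}\leqslant3.8\times10^{-18}\ {\rm N\,m}. \tag{31}
$$

At this separation, the experiment allows an additional torque of $8.7\times10^{-18}$ N m [24]. We have not repeated the fit to the data, but both comparisons place the axionic signal below the published sensitivity for every $g$. The line gr$_1$ therefore does not follow from this experiment.

The later experiment [25] used tungsten bodies separated by at least 210 μm. For it, even the Dirichlet bound (28) is only about 0.1 of the Yukawa energy per unit area at the reported limit $\lambda=48\ \mu$m.

In [17] it was concluded that the shield enhances the quantum force in the experiment [6]. This enhancement is due to the attraction between the detector and the shield. That attraction does not depend on the position of the attractor and produces no torque. The angle-dependent energy (29) contains the shield only through the factor $e^{-A_0}\leqslant1$.

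### The planar oscillator

The experiment [8] is sensitive to a normal force. The part of the pressure on the detector which depends on the source is ${\cal P}=-\partial\epsilon_3/\partial s$, taken at a fixed distance between the source and the shield.

Let $s_2$ be the distance from the shield to the detector, and let $h=u_K'(s)/u_K(s)$. Then $q\leqslant h\leqslant q\coth qs_2\leqslant q+1/s_2$. From the definition of $W$,

$$
\partial_s\ln W(q,q)=q,\qquad \partial_s\ln W(K,K)=\frac{Kh+q^2}{K+h}\leqslant h .
$$

Hence, $0\leqslant-\partial_sL\leqslant(2q+1/s_2)\,Y$, and (26) leads to

$$
0\leqslant{\cal P}\leqslant\frac1{448\pi^2\,\tau s^2}\left(\frac2s+\frac1{s_2}\right). \tag{32}
$$

For the tungsten bodies and the 60 μm sapphire shield of [8], we have $\tau\geqslant12\ \mu$m, $s\geqslant89\ \mu$m and $s_2=20\ \mu$m. This gives ${\cal P}\leqslant5.5\times10^{-12}$ Pa.

The pressure acts on an area of 29.1 mm² with a mean lever arm of 2.86 mm. We neglect edge effects, as is done in the sensitivity estimate of [8]. The resonant torque amplitude is then at most $2.9\times10^{-19}$ N m.

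The thermal-noise formula of [8], evaluated with the parameters listed there, gives $1.2\times10^{-17}$ N m. The signal is thus at least 40 times below the noise for every $g$, and this measurement cannot support the line gr$_2$. Later runs of the same apparatus can be tested by inserting their parameters in (32).

## 5 Testing the Comagnetometer Constraint in the Presence of Matter

The line m is usually regarded as valid for both the pseudoscalar and pseudovector couplings, since they lead to the same one-axion potential in vacuum [1, 11]. For the coupling (1), however, the exchanged axion propagates with the in-medium mass.

The interaction energy of two distributions of Pauli spin $\mathbf s_1$ and $\mathbf s_2$ is

$$
E_{12}=-\frac{g^2}{4m^2}\int d^3r_1\,d^3r_2\;(\nabla\cdot\mathbf s_1)\,G_U(\mathbf r_1,\mathbf r_2)\,(\nabla\cdot\mathbf s_2), \tag{33}
$$

where $G_U=(-\nabla^2+m_a^2+U)^{-1}$.

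The experiment [11] was performed in air. We assume only that the density is everywhere at least $7\times10^{-4}$ g/cm³, which allows for the hot air around the cells. If $\mu_0^2$ is the respective value of $U$, the maximum principle gives

$$
0<G_U\leqslant\frac{e^{-\mu_0r}}{4\pi r},\qquad r=|\mathbf r_1-\mathbf r_2| .
$$

According to (4), $\mu_0>0.25\,X\ {\rm cm^{-1}}$, where $X^2=\gamma/(5.8\times10^{-10})$.

The source is a cylinder of length 12.8 cm, uniformly polarized along its axis. The detector is a uniformly polarized ball of radius 1.2 cm. Per unit of total spin, $\int|\nabla\cdot\mathbf s|\,d^3r$ equals $2/12.8$ and $3/2.4\ {\rm cm^{-1}}$, respectively. The centers of the cells are 48.7 cm apart, and the cells are nowhere closer than 40 cm.

The resolution of the experiment equals the unscreened massless dipole signal at $X=1$. Its angular factor is $1-3\sin^225^\circ\approx0.46$. The ratio of (33) to the resolution is therefore at most

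$$
\frac{2}{12.8}\cdot\frac{3}{2.4}\cdot\frac{48.7^3}{0.46\times40}\;X^2e^{-10X}<0.06
\qquad\text{for all }X\geqslant1 . \tag{34}
$$

The magnetic shields, which we have ignored, suppress the signal further. Thus, the region above the line m is not excluded for the coupling (1). This line remains valid for the pseudovector coupling, which generates no term $U\phi^2$.

## 6 Outlook

The results for the pseudoscalar coupling are collected in Table 2.

**Table 2** The five exclusion lines of [1] after the axion mass in matter is taken into account.

| Line | Published limit on $g^2/(4\pi)$ at small $m_a$ | Result to all orders |
|---|---|---|
| m | $5.8\times10^{-10}$ | Signal below 6% of the resolution everywhere above the line |
| gr$_1$ | $1.5\times10^{-8}$ | Signal below the sensitivity for all $g$ |
| gr$_2$ | Used for 0.7–4.9 meV | Signal at least 40 times below the noise of [8] for all $g$ |
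| Casimir-less | $8\times10^{-7}$ | Replaced by (22), with $2.2\times10^{-6}$ at small $m_a$ |
| H$_2$ | $2.3\times10^{-5}$ | Unchanged |

Among these experiments, the Casimir-less one gives the strongest valid constraint at all masses from zero to 0.18 eV. Earlier it was thought to lead only above 4.9 meV. Below 15 meV, the limit (22) is stronger than the line H$_2$ by an order of magnitude.

The bound (19) can also be evaluated at larger masses. We have not examined the torsion experiment with thin test bodies [26] or the searches for spin-dependent forces at centimeter separations. The results of Sects. 4 and 5 provide the means to do so.

The same formulas apply to any field with a repulsive quadratic coupling to nucleons, once $g^2/m$ is replaced with the respective constant. They do not cover an attractive quadratic coupling or a thermally populated field.

Screening also changes the prospects of future experiments. For two thick unshielded plates and $m_a=0$, equations (23) and (24) give $\epsilon_3=U^{3/2}f(s\sqrt U)$ with a finite $f(0)$. At short separations, the limit on $g^2$ thus scales as the power $2/3$ of the resolution in energy per unit area. At large separations, no coupling can be detected unless this resolution is better than the bounds (27) and (28). Both facts favor small gaps and thin shields, which are characteristic of experiments in Casimir physics.
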